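\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\aut}{{\rm aut}}
\newcommand{\st}{{\rm st}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{Chow groups of the moduli space of hyperelliptic curves}
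\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In what follows $g\ge 2$ is an integer and $k$ is an algebraically closed field of characteristic $p\ne 2$. If $p=0$, every restriction involving $p$ should be ignored. A hyperelliptic curve of genus $g$ is determined by its branch divisor on $\P^1$, so the coarse moduli space of such curves is
$$H_g=U/PGL_2,$$
where $U\subset\P^{2g+2}$ is the set of binary forms of degree $2g+2$ with distinct roots. This is a normal affine variety of dimension $2g-1$. It is the coarse space both of the stack $\mathcal H_g$ of hyperelliptic curves and of the stack $\D=[U/PGL_2]$ of branch divisors.

Gorchinskiy and Viviani (\cite{GV1}, \cite{GV2}) described the divisors on $H_g$. They proved that $\Cl(H_g)$ is cyclic, of order $4g+2$ for $g\ge3$ and of order $5$ for $g=2$, and that $\Pic(H_g)=0$. Both statements hold when $p$ does not divide $(2g+1)(2g+2)$.

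In higher codimension, the integral results that we know of concern the stacks. The Chow ring of $\mathcal H_g$ was computed by Vistoli for $g=2$ (\cite{Vis}), by Edidin and Fulghesu for even $g$ (\cite{EF}), and by Di Lorenzo for odd $g$ (\cite{DL}, after \cite{FV}). For that of $\D$ see Edidin and Hu (\cite{EH}). The curves with extra automorphisms form a locus of codimension $g-1$, so $\D$ and $H_g$ have the same Chow groups in codimension at most $g-2$. In the remaining codimensions the groups differ, and the singularities of $H_g$ come into play.

In this paper we determine the integral Chow groups of the variety $H_g$ in every dimension and for every genus. To state the answer, put
$$\nu_i(m)=\gcd\{d:\ d \text{ divides } m,\ d>i\}$$
and, for $0\le i\le 2g-2$,
$$N_i=\begin{cases}
\nu_i(2g+1)&\text{if $i$ is even or $i=1$,}\\
{\rm lcm}\big(\nu_i(2g),\nu_i(2g+1),\nu_i(2g+2)\big)&\text{if $i\ge3$ is odd.}
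\end{cases}$$
Let $2b+1$ be the odd part of $\lceil g/2\rceil$ and let $c=\lfloor g/2\rfloor$. Denote by $a_j$ the number of triples of integers $(u,v,\delta)$ such that
\begin{equation}\label{aj}
\delta\in\{0,1\},\quad 0\le u\le g-1-b-\delta,\quad 1\le v\le g-2-u+\delta,\quad 2u+v=j,
\end{equation}
and by $d_j$ the integer nearest to $\frac13\max\{0,\min\{j+1,\,6c-2-2j\}\}$. Our main result (theorem \ref{main}) is the formula
\begin{equation}\label{formula}
\CH_i(H_g)\cong \Z/N_i\oplus(\Z/2)^{a_j-d_j},\qquad j=2g-1-i\ge1.
\end{equation}
It holds as it stands if $p$ does not divide $g(g+1)(2g+1)$, and it gives the prime-to-$p$ part of $\CH_i(H_g)$ for every odd $p$. Here are the first cases, where $N\oplus2^r$ stands for $\Z/N\oplus(\Z/2)^r$.
$$\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
g=2&5&5&0\\
g=3&14&84\oplus2&14&7&0\\
g=4&18&360\oplus2&9\oplus2^2&180&6&3&0\\
g=5&22&660\oplus2&11\oplus2^3&330\oplus2^2&11\oplus2^3&110\oplus2&11&11
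\end{array}$$
The first column is the class group of \cite{GV1}. The vanishing of $\Pic(H_g)$ says that a locally trivial divisor class is trivial, and this also extends to all dimensions. A cycle class of order prime to $p$ is zero as soon as it vanishes near three special points of $H_g$ (theorem \ref{localglobal}). In good characteristic these points are the curves
$$y^2=x^{2g+2}+1,\qquad y^2=x^{2g+1}+1,\qquad y^2=x^{2g+1}+x.$$
We do not compute the $p$-primary torsion when $p$ divides $g(g+1)(2g+1)$, and we do not treat characteristic $2$.

The first two of these curves were already used in \cite{GV1} to test line bundles. We specialize cycles to the tangent cones at the three points, and the main difficulty is to show that nothing is lost in doing so. For this we pass from the stack to the coarse space through the open set where they agree, keeping track of the first higher Chow groups. Such a use of higher Chow groups to control excision appears in \cite{Lar}. At the prime $2$ the specialization is not onto, because two classes of involutions which are distinct at the special point belong to the same irreducible family. The defect is a Steinberg summand, of the kind used by Mitchell and Priddy (\cite{MP}) to split classifying spaces of dihedral groups.

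The plan is the following. Section 2 collects general facts on cycles on finite quotients and ends with a criterion for a specialization map to be bijective. In section 3 we describe the loci of curves with extra automorphisms and the three special points. Section 4 computes the Chow groups of the local models, and section 5 compares the stack $\D$ with the classifying stacks of the local groups. The main theorem is proved in section 6, and the last section applies it to locally trivial cycles.

\section{Generalities about cycles on finite quotients}

Fix a prime $\ell\ne p$ and put $\Lambda=\Z_{(\ell)}$. Let $\Y=[Y/\Gamma]$, where $Y$ is quasi-projective and $\Gamma$ is a finite group. We consider the higher Chow groups of the stack (see \cite{EG}) and of its coarse space,
$$A_r(\Y)=\bigoplus_i\CH_i^\Gamma(Y,r)\otimes\Lambda,\qquad \Ab_r(\Y)=\bigoplus_i\CH_i(Y/\Gamma,r)\otimes\Lambda .$$
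Only $r=0,1$ will be needed. Both theories have localization sequences (\cite{Blo}).

It is convenient to compute $\Ab_r$ on $Y$. For a subvariety $W$ occurring in Bloch's cycle complex of $Y$, let $I_W\subset\Gamma$ be the subgroup acting trivially on $W$. If $\pi$ is the quotient map, then $|\Gamma|^{-1}\pi_*$ identifies the invariant rational cycles on $Y$ with the rational cycles on $Y/\Gamma$. It sends
\begin{equation}\label{basis}
|I_W|\sum_{W'\in\Gamma\cdot W}[W']
\end{equation}
to $[\pi(W)]$ times a degree of inseparability, which is a unit of $\Lambda$. So the $\Lambda$-span of the cycles \eqref{basis} is a subcomplex, and its homology is $\Ab_r(\Y)$.

Its inclusion into the invariant cycles gives a comparison map $\Ab_r(\Y)\to A_r(\Y)$. The subcomplex is preserved by equivariant finite push-forward and \'etale pull-back. For a subgroup $S\subset\Gamma$, both theories have a restriction $\res$ and a transfer $\tr$. The latter is the sum over $\Gamma/S$, and on $\Ab_r$ it is the push-forward along $Y/S\to Y/\Gamma$. These maps satisfy $\tr\res=[\Gamma:S]$ and the double coset formula. The comparison map commutes with all these operations.

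\begin{lem}\label{free}
If all stabilizers have order prime to $\ell$, then $\Ab_r(\Y)\to A_r(\Y)$ is bijective. This also holds for $\ell=p$.
\end{lem}
\begin{proof}
If $\ell=p$, the degrees of inseparability above are $1$, so the construction still applies. A Sylow $\ell$-subgroup $S$ acts freely, hence the comparison map of $[Y/S]$ is bijective. That of $\Y$ is a retract of it by means of $\res$ and $\tr$.
\end{proof}

Let $Y^\fix=\coprod_C Y^C$, where $C$ runs over the subgroups of $\Gamma$ of order $\ell$. Let $Y^\aut$ be its image in $Y$ and $Y^0=Y-Y^\aut$. The quotients by $\Gamma$ are denoted by $\Y^\fix$, $\Y^\aut$ and $\Y^0$. From now on the letter $F$ stands for either $A_0$ or $\Ab_0$.

\begin{lem}\label{onto}
The push-forward $F(\Y^\fix)\to F(\Y^\aut)$ is surjective.
\end{lem}
\begin{proof}
For a subvariety $W\subset Y^\aut$, let $n_W$ be the number of subgroups $C$ with $W\subset Y^C$. This is the number of subgroups of order $\ell$ of $I_W$, so $n_W\equiv1\bmod\ell$. Sending $[W]$ to $n_W^{-1}$ times the sum of its copies in the $Y^C$ gives an equivariant section on cycles, which preserves the span of \eqref{basis}. For $A_0$ do the same on the product with an open subset of a representation on which $\Gamma$ acts freely.
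\end{proof}

\begin{lem}\label{complement}
Let $R$ be a representation of $\Gamma$ and let $S\subset\Gamma$ be a subgroup.
\begin{itemize}
\item[(i)] Linear automorphisms of $R$ commuting with $S$ act trivially on $F([R/S])$.
\item[(ii)] If $S$ has a normal complement of order prime to $\ell$, then the restriction $F([R/\Gamma])\to F([R/S])$ is bijective and $\res\tr=[\Gamma:S]$.
\end{itemize}
\end{lem}
\begin{proof}
The automorphisms in (i) form an open subset of an affine space, which proves (i). In (ii), represent the double cosets by elements $\gamma$ of the complement. Using the retraction $\Gamma\to S$ one sees that $\gamma$ centralizes $S\cap\gamma^{-1}S\gamma$. By (i), each term of the double coset formula is multiplication by an index, and these indices add up to $[\Gamma:S]$.
\end{proof}

Now let $Y$ be smooth, and let $y\in Y$ be a point with stabilizer $K$ and tangent space $T$. Let $\widetilde Y\to\A^1$ be the deformation to the normal cone of the orbit of $y$. The special fiber of $[\widetilde Y/\Gamma]$ is $[T/K]$. Pulling back to $Y\times\Gm$, multiplying by the coordinate of $\Gm$ and applying the boundary map, we get the \emph{specialization} maps
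$$\spe_y:A_r(\Y)\to A_r([T/K]),\qquad \spe_y:\Ab_r(\Y)\to\Ab_r([T/K]).$$
They factor through the restriction to any invariant neighborhood of $y$. With the appropriate sign, the first one is the pull-back along $BK\to\Y$, once we identify $A_r([T/K])$ with $A_r(BK)$.

Since $\ell\ne p$, each $Y^C$ is smooth and $\widetilde Y^C$ is its deformation to the normal cone. So there are specialization maps for $\Y^\fix$, $\Y^\aut$ and $\Y^0$ too. They commute with the comparison maps, with restrictions and with finite push-forwards. They commute up to sign with boundary maps, because the two connecting maps of a $3\times3$ diagram of complexes anticommute.

\begin{lem}\label{sponto}
If $\Gamma$ fixes $y$ and has order prime to $p$, then $\spe_y:F(\Y)\to F([T/\Gamma])$ is surjective.
\end{lem}
\begin{proof}
There is an equivariant \'etale map $\varphi$ from a neighborhood of $y$ to $T$, with $\varphi(y)=0$ and $d\varphi_y={\rm id}$. Then $\spe_y\varphi^*$ is the specialization of $T$ at $0$, which is the identity. Cycles on the neighborhood extend to $Y$.
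\end{proof}

For $\ell=2$ we need one more construction. Let $\sigma,w\in S_3$ have orders $3$ and $2$, and put $w'=\sigma w\sigma^{-1}$. A $\Lambda[S_3]$-module $E$ splits as $E^\sigma\oplus E'$, where $E'=\ker(1+\sigma+\sigma^2)$. The \emph{Steinberg summand} of $E$ is $\St E=(E')^{w'}$. On $E'$ the three transpositions add up to zero. It follows that $(1+w')(1+w)$ is a projector of $E'$ onto $\St E$, and symmetrically with $w$ and $w'$ exchanged. Thus $\St$ is an exact functor, $(E')^w$ is a direct summand of $E$, and
\begin{equation}\label{steinberg}
1+w:\St E\longrightarrow (E')^w\quad\text{is bijective.}
\end{equation}

We will study a map $\Phi$ of one of two kinds. The first kind is simply $\Phi=\spe_y$. For the second kind, $\ell=2$ and we are given a Klein four-group $V\subset K$ whose action on $T$ is extended to $V\rtimes S_3=S_4$. Then
$$\Phi=(\spe_y,\tr):\ A_r(\Y)\oplus\St A_r([T/V])\longrightarrow A_r([T/K]),$$
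and likewise for $\Ab_r$ and with the superscripts fix, aut and $0$. In the last case a class on $[T/V]^0$ is first restricted to the preimage of $[T/K]^0$ and then pushed forward. For both kinds, $\Phi$ is a map of localization sequences, up to sign.

\begin{pro}\label{criterion}
Assume that:
\begin{itemize}
\item[(a)] $\Phi$ is bijective on $A_0$ and surjective on $A_1$;
\item[(b)] $\Phi$ is bijective on $A_0(-^\fix)$ and on $\Ab_0(-^\fix)$;
\item[(c)] the map $\Ab_0([T/K]^\fix)\to\Ab_0([T/K]^\aut)$ is injective.
\end{itemize}
Then $\Phi$ is bijective on $\Ab_0$.
\end{pro}
\begin{proof}
By (b), (c) and lemma \ref{onto}, $\Phi$ is surjective on $A_0(-^\aut)$ and bijective on $\Ab_0(-^\aut)$. Apply the four lemma to
$$A_1(-)\to A_1(-^0)\to A_0(-^\aut)\to A_0(-)\to A_0(-^0)\to0 .$$
By (a), we find that $\Phi$ is surjective on $A_1(-^0)$ and bijective on $A_0(-^0)$. By lemma \ref{free} the same holds for $\Ab_1(-^0)$ and $\Ab_0(-^0)$. Now apply the five lemma to
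\[\Ab_1(-^0)\to\Ab_0(-^\aut)\to\Ab_0(-)\to\Ab_0(-^0)\to0.\qedhere\]
\end{proof}

\section{Hyperelliptic curves with extra automorphisms}

Until the proof of theorem \ref{main} we assume $g\ge3$. Put $G=PGL_2$. Since $\D=[M_{0,2g+2}/S_{2g+2}]$, section 2 applies to $\D$, and $\Ab_0(\D)=\CH_*(H_g)\otimes\Lambda$.

An element of $G$ of order $d>1$ prime to $p$ has two fixed points on $\P^1$, and its other orbits are free. If it fixes a point of $U$, we define its \emph{type} to be the number $m$ of roots that it moves. Thus $m\in\{2g,2g+1,2g+2\}$ and $d$ divides $m$. An element of order $p$ has one fixed point, so it can fix a point of $U$ only if $p$ divides $(2g+1)(2g+2)$. Recall also that a finite $\ell$-subgroup of $G$ is cyclic or, if $\ell=2$, dihedral. A Klein subgroup of $G$ is its own centralizer, and its normalizer is $S_4$.

For $m=2g+2,\ 2g+1,\ 2g$ put $\epsilon_m=1,\ Y,\ XY$ respectively. Let $\Gamma_m\subset G$ be the diagonal group scheme $\mu_m$ if $m$ is odd, and the dihedral group scheme generated by $\mu_m$ and the swap $X\leftrightarrow Y$ if $m$ is even. It acts on forms of degree $m$ by the substitutions $X\mapsto\zeta X$ and $X\leftrightarrow Y$.

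Let $\mathcal N\subset G$ be the normalizer of the diagonal torus. All subgroups of order $\ell$ are conjugate to $\mu_\ell$, whose normalizer is $\mathcal N$. Hence $\D^\fix=[U^{\mu_\ell}/\mathcal N]$. This stack has one component $\X_m$ for each type $m$ divisible by $\ell$. Using $\mathcal N$ and rescaling, a form of type $m$ can be brought to the shape
\begin{equation}\label{normal}
\epsilon_m\cdot(X^m+P+Y^m),\qquad P\in R_m=\langle X^aY^{m-a}:\ 0<a<m,\ \ell\mid a\rangle,
\end{equation}
uniquely up to $\Gamma_m$. So $\X_m=[U_m/\Gamma_m]$ with $U_m$ open in $R_m$, and $\dim\X_m=m/\ell-1$.

Since $\X_m$ is a smooth Deligne--Mumford stack, the identity component of $\Gamma_m$ acts freely on $U_m$ with smooth quotient $U_m'$, and $\X_m=[U_m'/\Gamma_m(k)]$. The map $U_m\to U_m'$ is finite and radicial. It is the identity unless $p$ divides $m$.

\begin{lem}\label{components}
Let $S\subset\Gamma_m(k)$ be a subgroup fixing a point $y\in U_m'$. Then the map $\spe_y:F([U_m'/S])\to F([T_yU_m'/S])$ is bijective. If $S$ has a normal complement of order prime to $\ell$, then $\res:F(\X_m)\to F([U_m'/S])$ is bijective too.
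\end{lem}
\begin{proof}
As a representation of $S$, the tangent space of $U^{\mu_\ell}$ is the sum of $R_m$ and of a line, given by the ratio of the two extreme coefficients. This line is isomorphic to ${\rm Lie}\,\mathcal N$, so $T_yU_m'\cong R_m$. By lemma \ref{sponto} we have surjections
$$F([R_m/S])\to F([U_m/S])\cong F([U_m'/S])\to F([T_yU_m'/S]).$$
The two ends are isomorphic. They are finitely generated in each degree: the spaces computing them are stratified by vector bundles over tori and over open subsets of $\A^2$, as in sections 4 and 5 below. So both maps are bijective. Finally, $\res$ is injective because the index is prime to $\ell$, and it is surjective by lemma \ref{complement} applied to $R_m$.
\end{proof}

We now choose the special points. Let $m_0$ be the prime-to-$p$ part of $m$. Take a symmetric form $P_m$ of degree $m/m_0$, with distinct roots and extreme coefficients $1$, and set
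$$x_m=\epsilon_m\cdot P_m(X^{m_0},Y^{m_0})\in U.$$
This point is fixed by $\Gamma_m(k)$. If $p$ does not divide $m$, then $x_m=\epsilon_m(X^m+Y^m)$.

Suppose that $\ell$ divides $2g(2g+1)(2g+2)$. The following notation will be kept until theorem \ref{model}:
\begin{itemize}
\item $m$ is the type with the largest $\ell$-part, and $e$ is this $\ell$-part;
\item $K$ is the stabilizer of $x=x_m$, and $T$ is the tangent space of $\D$ at $x$;
\item $Q\subset K$ is $\mu_e$ if $m$ is odd, and the group generated by $\mu_e$ and the swap if $m$ is even.
\end{itemize}
Cyclic $\ell$-subgroups of $K$ have order at most $e$, so $[K:Q]$ is prime to $\ell$. Moreover $Q$ has a normal complement of order prime to $\ell$ in $\Gamma_m(k)$. Subtracting ${\rm Lie}\,G$ from $T_xU$ in the representation ring of $Q$, we find
\begin{equation}\label{tangent}
T\cong\langle X^aY^{m-a}\rangle,\qquad
\begin{cases}1\le a\le m-1&\text{if }m=2g,\\ 1\le a\le m-2&\text{if }m=2g+1,\\ 2\le a\le m-2&\text{if }m=2g+2.\end{cases}
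\end{equation}
In particular $\dim T^{\mu_d}=m/d-1$ for every divisor $d>1$ of $e$. Therefore:
\begin{equation}\label{orders}
\begin{gathered}
\text{if the weights of $\mu_e$ on $T$ are listed by increasing order,}\\
\text{the order of the $i$-th one is the $\ell$-part of $\nu_i(m)$.}
\end{gathered}
\end{equation}

Let $\ell=2$. Then $m=4\lceil g/2\rceil=(2b+1)e\ge8$ and $e\ge4$. We write $m^*$ for the other even type and $D$ for $Q$, which is a dihedral Sylow $2$-subgroup of $K$. Its central involution $z$ has type $m$.

The form $x/\epsilon_m$ is a symmetric form of odd degree in $X^e,Y^e$ with distinct roots. So it vanishes where $X^e=-Y^e$ and does not vanish where $X^e=Y^e$. Hence the two classes of reflections of $D$ have different types. Let $s$ be a reflection of type $m$ and $s'$ one of type $m^*$, and put
$$V=\langle z,s\rangle,\qquad V'=\langle z,s'\rangle.$$
Every Klein subgroup of $D$ is conjugate to $V$ or to $V'$.

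Each of the three involutions of $V$ fixes a subspace of $T$ of dimension $m/2-1=2g-1-2c$. So each nontrivial character of $V$ occurs $c$ times in $T$. Permuting these three isotypic summands, we extend the action of $V$ to $V\rtimes S_3$. We choose $\sigma$ and $w$ so that $\sigma(z)=s$ and $w(z)=z$. By lemma \ref{complement}(i), $w$ acts on $F([T/V])$ and on $F([T/V]^\fix)$ as the nontrivial element of $N_D(V)/V$ does.

\begin{lem}\label{condc}
For every $\ell$, the map $\Ab_0([T/K]^\fix)\to\Ab_0([T/K]^\aut)$ is bijective.
\end{lem}
\begin{proof}
If $\ell$ is odd, the subgroups of order $\ell$ of any stabilizer are conjugate in it. So the finite map $T^\fix/K\to T^\aut/K$ is bijective, and the claim follows.

Let $\ell=2$. If $V_1\subset K$ is a Klein group and $1\ne v\in V_1$, then $T^{V_1}\ne T^v$. To see this, conjugate $V_1$ into $D$ and look at the monomials \eqref{tangent} with $a=2,3,m-3,m-2$. Thus $T^{V_1}$ is the divisor of the square of a coordinate on the quotient of a larger subspace of $T^v$. Hence the map $T^{V_1}\to T^v/V_1$ is zero on Chow groups.

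Let $W\subset T^\aut$ be a subvariety, let $K_W$ be the subgroup preserving it, and let $S$ be a Sylow $2$-subgroup of $K_W$. The subvarieties $W_\iota$ of $T^\fix/K$ lying over the image of $W$ correspond to the $K_W$-classes of involutions $\iota\in I_W$. Choose an involution $\zeta\in I_W$ in the center of $S$. Then $W_\zeta$ has odd degree over the image of $W$. So rational equivalences lift, and it is enough to show that a cycle with zero push-forward is rationally trivial.

Represent any other class by an $\iota$ such that $C_S(\iota)$ is a Sylow subgroup of $C_{K_W}(\iota)$. The group $C_S(\iota)$ centralizes the Klein group $V_1=\langle\zeta,\iota\rangle$, so it equals $V_1\subset I_W$. Hence $W\to W_\iota$ has odd degree. Push $[W]$ forward along the two maps $T^{V_1}\to T^\fix/K$ given by $\iota$ and by $\zeta$. We get an odd multiple of $[W_\iota]$ and a multiple of $[W_\zeta]$. They have the same image in $T^\aut/K$, and both are rationally trivial by the previous paragraph. Such differences generate the kernel of the push-forward on cycles.
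\end{proof}

\section{Local models and their Chow groups}

The quotients below will be built by adding one open stratum at a time. Each stratum will have its Chow group generated by the fundamental class, and its group $\CH_*(-,1)$ equal to its group of units. By localization, adding such a stratum has two effects. It adds one free generator, the class of its closure, and it imposes as relations the divisors of its units (compare \cite{Tot}). Vector bundles over tori are strata of this kind.

The first computation is the analogue for cycles of Kawasaki's computation for lens complexes (\cite{Kaw}).

\begin{pro}\label{cyclic}
Let $\ell$ be odd and $0\le i\le2g-2$. Then $\CH_i(T/Q)\otimes\Lambda$ is $\Lambda/\nu_i(m)$ if $m$ or $i$ is odd, and is zero otherwise.
\end{pro}
\begin{proof}
List the monomials \eqref{tangent} so that the orders $e_1\le e_2\le\cdots$ of their weights increase, and put $e_0=1$. Let $y_1,y_2,\dots$ be the dual coordinates and let $T_i$ be the span of the first $i$ monomials. The stratum $(T_{i+1}-T_i)/\mu_e$ is a vector bundle over $\Gm$. Its unit $y_{i+1}^{e_{i+1}}$ has divisor $e_i[T_i/\mu_e]$, since the ramification index along $T_i$ is $e_{i+1}/e_i$. Thus $\CH_i(T/\mu_e)=\Z/e_i$, and \eqref{orders} settles the case of odd $m$.

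For even $m$ we have to take the invariants of the swap. List $X^{m/2}Y^{m/2}$ first, and the other monomials in swapped pairs. If $i$ is odd, then $T_i$ is invariant. If $i>0$ is even, the divisor of $y_iy_{i+1}$ on $T_{i+1}/\mu_e$ shows that the swap acts by $-1$ on $[T_i/\mu_e]$.
\end{proof}

In the rest of this section $\ell=2$. Let $\rho$ be the reflection representation of a dihedral group of order $2d$, with $d$ even, in the usual coordinates $(u_1,u_2)$. Its two classes of mirrors have equations $f_0=u_1^{d/2}-u_2^{d/2}$ and $f_1=u_1^{d/2}+u_2^{d/2}$. The quotient is the plane with coordinates $u_1u_2$ and $u_1^d+u_2^d$. The mirrors map to two curves isomorphic to $\A^1$, and the action is free over their complement $O$. By localization, $O$ is a stratum of the above kind, with units generated by $k^*$, $f_0^2$ and $f_1^2$.

\begin{pro}\label{dihedral}
For $0\le i\le 2g-2$ and $j=2g-1-i$ we have
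$$\CH_i(T/D)\otimes\Lambda\cong\Lambda/N_i\oplus(\Z/2)^{a_j}.$$
\end{pro}
\begin{proof}
Let $s_0$ be the swap and let $s_1$ be a reflection of the other class. By \eqref{tangent},
$$T=T_0\oplus\rho_1\oplus\dots\oplus\rho_\kappa,\qquad T_0=1^b\oplus{\rm sgn}^b\oplus\chi,\qquad\kappa=g-1-b.$$
Here ${\rm sgn}(s_\delta)=-1$ and $\chi(s_\delta)=(-1)^\delta$. Each $\rho_l$ is a reflection representation of the quotient of $D$ of order $2e_l$, and we arrange that $2\le e_1\le e_2\le\cdots$. This quotient acts faithfully on $T_l=T_0\oplus\rho_1\oplus\dots\oplus\rho_l$.

We start from $T_0/D=\A^b\times(\A^b/\pm1)\times\A^1$. As in proposition \ref{cyclic}, its Chow groups are $\Z$ in codimension $0$, $\Z/2$ in codimensions $1,\dots,b-1$, and zero otherwise. Put $e_0=2$ if $b>0$ and $e_0=1$ if $b=0$. We now pass from $T_{l-1}/D$ to $T_l/D$.

\emph{The strata.} Fix $\delta\in\{0,1\}$. Let $L\subset\rho_l$ be the mirror of $s_\delta$, with coordinate $\lambda$. Its stabilizer in the group acting faithfully on $T_l$ is a Klein group $V_l$. The $(-1)$-eigenspace of $s_\delta$ in $T_{l-1}$ has dimension $n=b+l-1+\delta$. Choose a $V_l$-stable flag
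$$T_{l-1}^{s_\delta}=Z_0\subset Z_1\subset\dots\subset Z_n=T_{l-1},$$
where $Z_{a-1}$ is cut out in $Z_a$ by a semi-invariant coordinate $y_a$, and put $Z_{-1}=\emptyset$. For $a=0,\dots,n$ we add the stratum $\big((Z_a-Z_{a-1})\times(L-0)\big)/V_l$, and we call $S_a$ its closure. The stratum is a vector bundle over a torus, with units $\lambda^2$ and, if $a>0$, $y_a^2$. Having done this for both values of $\delta$, we add the remaining open stratum, which is a vector bundle over $O$.

\emph{The units $y_a^2$ and $f_\delta^2$.} The divisor of $y_a^2$ on $S_a$ is $[S_0]$ for $a=1$ and $2[S_{a-1}]$ for $a>1$. The divisor of $f_\delta^2$ on $T_l/D$ is given by the same rule with $a=n+1$. So these units kill $[S_0]$ and make $[S_1],\dots,[S_n]$ into independent classes of order $2$.

\emph{The unit $\lambda^2$.} Up to sign, it is the norm of $\lambda$ for the double cover $(Z_a/s_\delta)\times L\to(Z_a\oplus L)/V_l$. Hence its divisor on $S_a$ is the push-forward to $T_{l-1}/D$ of the class $[Z_a/s_\delta]\in\CH_*(T_{l-1}/s_\delta)$. For $a=n$ this is $e_{l-1}[T_{l-1}/D]$. We claim that for $a<n$ it is already zero. By lemma \ref{complement}(i), we are free to change the flag in order to check this.

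If $l\ge2$, take the flag to be $V_{l-1}$-stable. Since $Z_0$ contains the mirror of $s_\delta$ in $\rho_{l-1}$, the map $Z_a/s_\delta\to Z_a/V_{l-1}$ has degree $2$. On the other hand the divisor of $y_{a+1}^2$ shows that $2[Z_a/V_{l-1}]=0$.

If $l=1$ and $\delta=0$, then $Z_a$ contains $\chi$. So $Z_a/s_0$ has degree $2$ over its image in $T_0/D$, whose class is killed by $2$. If $l=1$ and $\delta=1$, take $Z_a\subset1^b\oplus{\rm sgn}^b$. Its image lies in the fiber of $T_0/D$ over $0\in\A^1$, so it is rationally trivial. The claim is proved.

\emph{Counting.} Put $u=\kappa-l$. Then $T_l$ has codimension $2u$ and $n=g-2-u+\delta$. The classes $[S_1],\dots,[S_n]$ have codimensions $2u+v$ with $1\le v\le n$. They account for the triples \eqref{aj} with $u<\kappa$, and the torsion classes of $T_0/D$ account for those with $u=\kappa$.

In addition, for $0\le l<\kappa$ there is a summand $\Z/e_l$ in dimension $2b+1+2l$. By \eqref{orders}, the additional summand in odd dimension $i\ge3$ is $\Lambda/\nu_i(m)$, and it is zero in the other dimensions. Finally, $\nu_i(m^*)$ is not divisible by $4$. It is even only if $i\ge m^*/2\ge2b+1$, and then $\nu_i(m)$ is even. So the additional summand is always $\Lambda/N_i$.
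\end{proof}

\begin{pro}\label{klein}
The part of codimension $j$ of $\St\Ab_0([T/V])$ is $(\Z/2)^{d_j}$.
\end{pro}
\begin{proof}
In codimension $0$ the group $S_3$ acts trivially, so let $j>0$. We may discard the factor $T^V$. The variety $T/V$ is toric. Its Chow groups are generated by the images of the coordinate subspaces, and the relations are the divisors of invariant Laurent monomials on these subspaces (\cite{FS}). Such monomials are generated by the following three kinds.

First, there are the ratios of two coordinates with the same character. They show that the class of a subspace depends only on the numbers $n_1,n_2,n_3\le c$ of coordinates of each character that vanish on it. We denote this class by $t_1^{n_1}t_2^{n_2}t_3^{n_3}$.

Second, there are the squares of coordinates. They kill the subspaces on which $V$ does not act faithfully, that is, the monomials with at least two exponents equal to $c$. They kill twice every other monomial of positive degree.

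Third, there are the products of three coordinates with distinct characters. They give the relations $(t_1+t_2+t_3)\mu=0$, for every monomial $\mu$ with all exponents less than $c$.

Let $M'\subset\FF_2[t_1,t_2,t_3]$ be the span of these $\mu$. Let $M$ be the span of the monomials with all exponents at most $c$ and at most one equal to $c$. The Chow group $E_j$ of codimension $j$ is then the cokernel of the injective equivariant map $t_1+t_2+t_3:M'_{j-1}\to M_j$. With $\Pi=1+t+\dots+t^{c-1}$, the dimension of $E_j$ is the coefficient of $t^j$ in
$$\Pi^3+3t^c\Pi^2-t\Pi^3=(1+2t^c)\Pi^2,$$
namely $\max\{0,\min\{j+1,6c-2-2j\}\}$. In each degree $\sigma$ fixes at most one monomial, so its Brauer character on $E_j$ is a number $\varepsilon\in\{0,\pm1\}$. The module $E_j'$ is a sum of copies of the simple $\FF_2[S_3]$-module of dimension $2$, and each copy contributes a line to $\St E_j$. Thus $\dim\St E_j=(\dim E_j-\varepsilon)/3=d_j$.
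\end{proof}

Let $F([T/D])^\st$ be the subgroup of those classes whose restriction to $[T/V]$ is fixed by $\sigma$.

\begin{lem}\label{split}
The inclusion and the transfer give an isomorphism
$$F([T/D])^\st\oplus\St F([T/V])\cong F([T/D]).$$
\end{lem}
\begin{proof}
Put $E=F([T/V])$. Let $\theta:F([T/D])\to(E')^w$ be the restriction followed by the projection to $E'$. Its kernel is $F([T/D])^\st$, so we must show that $\theta\tr$ is bijective on $\St E$.

By the double coset formula, $\res\tr$ is the sum of $1+w$ and of maps which factor through the transfer from $\langle z\rangle$ to $V$. This transfer has image in $2E$. For $A_0$ the reason is that the restriction from $V$ to $\langle z\rangle$ is onto. For $\Ab_0$ the reason is that $\CH_*(T/z)$ is generated by $V$-stable subspaces strictly containing $T^z$, on which $V$ acts faithfully. So $\theta\tr$ is congruent modulo $2$ to the isomorphism \eqref{steinberg}. The modules are finitely generated in each degree, and Nakayama's lemma finishes the proof.
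\end{proof}

\section{Stack of branch divisors and its Chow ring}

Recall that $\CH^*(BG)=\Z[c_2,c_3]/(2c_3)$, where the $c_i$ are the Chern classes of the adjoint representation (\cite{Pan}, \cite{MV}). The group $G$ acts linearly on forms of degree $2g+2$ by $A\cdot f=\det(A)^{g+1}f\circ A^{-1}$. So $\CH^*(\D)$ is generated by $c_2$, $c_3$ and the hyperplane class $h$. We need only the following relations, for which compare \cite{DL}, \cite{EH} and, when $g=3$, \cite{Bis}.

\begin{lem}\label{relations}
In $\CH^*(\D)$ we have $2(2g+1)h=0$ and $2h^2=2g(g+1)c_2$. Moreover $h^4$ is a linear combination of $c_2h^2$, $c_3h$ and $c_2^2$.
\end{lem}
\begin{proof}
Let $\tau$ be the equivariant first Chern class of the tangent bundle of $\P^1$. It has degree $2$, and $\tau^2=-c_2$. On $\P^{2g+2}\times\P^1$ the first jet of the universal form vanishes on a locus of class $(h+(g+1)\tau)(h+g\tau)$, which lies over the complement of $U$. Pushing forward this class and its product with $\tau$ gives the first two relations.

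For the last one, push forward the square of the hyperplane class of $\P^2$ along the map $\P^2\times\P^{2g-2}\to\P^{2g+2}$, $(P,P')\mapsto P^2P'$. If the action is forgotten, the result is the class $h^4$ of a linear subspace. So the coefficient of $h^4$ is $1$.
\end{proof}

The stack $B\mu_d$ is the complement of the zero section in a line bundle over $B\Gm$. As $k^*$ is divisible, localization gives
\begin{equation}\label{mu}
\CH^*(B\mu_d)=\Z[t]/(dt),\qquad \CH^*(B\mu_d,1)=\CH^1(B\mu_d,1)=k^*.
\end{equation}

\begin{pro}\label{stackodd}
For $\ell$ odd, the pull-back $A_r(\D)\to A_r(BQ)$ is bijective for $r=0$ and surjective for $r=1$.
\end{pro}
\begin{proof}
The group $A_r(BQ)$ consists of the $Q$-invariants in $A_r(B\mu_e)$, so the case $r=1$ follows from \eqref{mu}. If $m=2g+1$, then $A_0(\D)$ is a quotient of $\Lambda[h]/(eh)$ by lemma \ref{relations}. The class $h$ restricts to $\pm gt$, which generates $A_0(BQ)=\Lambda[t]/(et)$. If $m$ is even, then $A_0(\D)$ is a quotient of $\Lambda[c_2]/(ec_2)$. The class $c_2$ restricts to $-t^2$, which generates $A_0(BQ)=\Lambda[t^2]/(et^2)$.
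\end{proof}

Now let $\ell=2$. The adjoint representation restricts on $D$ to $\rho\oplus\det\rho$, where $\rho$ is a faithful reflection representation. Let $f$ and $f'$ be the equations of the two classes of mirrors corresponding to $s$ and $s'$. They are semi-invariants of degree $e/2$. The character of $f$ is $-1$ on $s$ and trivial on $V'$, and that of $f'$ is $-1$ on $s'$ and trivial on $V$. Let $\xi$ and $\eta$ be the first Chern classes of these characters, and let $q=c_2(\rho)$.

\begin{lem}\label{BD}
\begin{itemize}
\item[(i)] The ring $A_0(BD)$ is generated by $\xi,\eta,q$, and these classes satisfy $2\xi=2\eta=\xi\eta=eq=0$.
\item[(ii)] The $A_0(BD)$-module $A_1(BD)$ is generated by classes coming from $BG$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\mathcal S=[(\rho-0)/D]$. There is an exact sequence
$$A_1(BD)\xrightarrow{q}A_1(BD)\to A_1(\mathcal S)\xrightarrow{\partial}A_0(BD)\xrightarrow{q}A_0(BD)\to A_0(\mathcal S)\to0.$$
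The complement of $O$ in $\mathcal S$ consists of two disjoint divisors $\mathcal L$ and $\mathcal L'$, of classes $\xi$ and $\eta$. Each is isomorphic to $\Gm\times B\mu_2$, with $u_1u_2$ as the coordinate on $\Gm$. On $\mathcal L$ we have $\xi=t$ and $\eta=0$, and symmetrically on $\mathcal L'$.

So $A_0(\mathcal S)$ is spanned by the powers of $\xi$ and $\eta$, and the generation in (i) follows by induction on the degree. The pairs $(u_1u_2,f)$ and $(f,f')$ vanish only at the origin, with multiplicities $e$ and $e^2/4$. Hence $eq=0$ and $\xi\eta=(e^2/4)q=0$.

Let $\alpha,\alpha'\in\CH^2(\mathcal S,1)$ be the push-forwards of the unit $u_1u_2$ from $\mathcal L$ and $\mathcal L'$. By \eqref{mu} and the description of $O$, for $j\ge3$ the group $\CH^j(\mathcal S,1)$ is generated by
$$\xi^{j-2}\alpha=\xi^{j-2}(\alpha-\alpha')\quad\text{and}\quad\eta^{j-2}\alpha'=-\eta^{j-2}(\alpha-\alpha').$$
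The function $u_1u_2$ has a double zero on each mirror, so $\partial\alpha=\partial\alpha'$. Thus $\alpha-\alpha'$ lifts to $\CH^2(BD,1)$. By induction on the degree, the module $A_1(BD)$ is generated by $\CH^1(BD,1)=k^*$ and $\CH^2(BD,1)$.

It remains to show that $\CH^2(BD,1)$ comes from $BG$. This group is killed by $|D|$, because $\CH^2(k,1)=0$. For a smooth variety $Y$ there is a natural isomorphism $\CH^2(Y,2;\Z/2^n)\cong H^2_{\text{\'et}}(Y,\mu_{2^n}^{\otimes2})$. This is the Beilinson--Lichtenbaum statement in weight two (\cite{MS}, \cite{GL}). The Bockstein map therefore gives a natural surjection from $H^2_{\text{\'et}}(Y,\Q_2/\Z_2)$ onto the $2$-primary torsion of $\CH^2(Y,1)$.

Apply this to the varieties approximating $BD$ and $BG$. The Schur multiplier $H^2(D,\Q_2/\Z_2)$ has order $2$. The extension $SL_2\to G$ defines a class on $BG$. Its restriction to $D$ is nonzero, since the lifts of $z$ and $s$ to $SL_2$ do not commute. This proves (ii).
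\end{proof}

\begin{pro}\label{stacktwo}
The pull-back $A_0(\D)\to A_0(BD)$ is injective, with image $A_0(BD)^\st$. The group $A_1(BD)$ is the sum of the image of $A_1(\D)$ and of $\tr\St A_1(BV)$.
\end{pro}
\begin{proof}
Diagonalizing an involution of type $m'$, we see that it acts on the form it fixes by $(-1)^{m'/2}$. Hence $h$ restricts to $\eta$ on $BD$. The class $c_2$ restricts to $q+\xi^2+\eta^2$.

For a Klein group the Chow ring modulo $2$ is a polynomial ring in two variables. Its $S_3$-invariants form the polynomial ring $\FF_2[c_2,c_3]$. Its three nonzero linear forms are the roots of $X^3+c_2X+c_3$, which is therefore irreducible over $\FF_2(c_2,c_3)$. The class $h$ restricts to $0$ on $V$ and to one of these roots on $V'$. Consequently the monomials $h^ac_2^uc_3^v$ with $a\le3$ are linearly independent in $A_0(BV)/2\oplus A_0(BV')/2$.

By lemma \ref{relations}, these monomials span $A_0(\D)$, and $2h=2c_3=ec_2=0$. So a homogeneous element of the kernel has the form $2nc_2^u$. Its image is $2nq^u$, which restricts to $\pm2nt^{2u}$ on $\mu_e$. It follows that the element is zero.

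The image lies in $A_0(BD)^\st$, and it restricts onto the $S_3$-invariants of $A_0(BV)$. On $V$ the classes $\xi$ and $q$ are algebraically independent modulo $2$. So by lemma \ref{BD}(i) the kernel of the restriction to $V$ is spanned by the classes $2q^u=2c_2^u$ with $u\ge1$ and $\eta^vq^u=h^v(c_2+h^2)^u$ with $v\ge1$. They lie in the image, which is therefore all of $A_0(BD)^\st$.

By lemma \ref{split}, $A_0(BD)$ is the sum of the image of $A_0(\D)$ and of $\tr\St A_0(BV)$. A class $\beta\in A_1(BG)$ pulls back to $\D$. Its restriction to $V$ is $S_3$-invariant, because $N_G(V)=S_4$. The last assertion now follows from lemma \ref{BD}(ii) and the formula $\beta\cdot\tr a=\tr(\beta a)$.
\end{proof}

\section{Comparison between the moduli space and its local models}

\begin{teo}\label{model}
Let $g\ge3$ and let $\ell\ne p$ divide $2g(2g+1)(2g+2)$. Specialization at $x_m$, followed by restriction to $Q$, gives an isomorphism
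$$\CH_*(H_g)\otimes\Lambda\cong\begin{cases}\Ab_0([T/Q])&\text{if $\ell$ is odd,}\\ \Ab_0([T/D])^\st&\text{if }\ell=2.\end{cases}$$
\end{teo}
\begin{proof}
We apply proposition \ref{criterion} to $\D$ and $x$. Condition (c) is lemma \ref{condc}.

For condition (b), note that $[T/K]^\fix$ is the disjoint union of the stacks $[T^C/N_K(C)]$, where $C$ runs over the conjugacy classes of subgroups of order $\ell$. If $C$ has type $m'$, the corresponding component of $\spe_x$ is the specialization of $\X_{m'}$ at the point $(x,C)$. We denote it by
$$\spe_C:F(\X_{m'})\to F([T^C/N_K(C)]).$$

The map $\spe_C$ is bijective for $C=\mu_\ell$. Indeed, the further restriction to $Q$ is injective, and the composite is bijective by lemma \ref{components}. If $\ell=2$, the same argument works for $C=\langle s'\rangle$, with $V'$ in place of $Q$. Here we use that $N_K(C)$ embeds into $\Gamma_{m^*}(k)$, in which any Klein subgroup has a normal complement of odd order.

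\emph{Case 1: $\ell$ is odd.} Take $\Phi=\spe_x$. There is only one class of subgroups $C$, so (b) holds. Since $A_r(BK)\to A_r(BQ)$ is injective, (a) follows from proposition \ref{stackodd}. Thus $\Ab_0(\D)\cong\Ab_0([T/K])$.

The Sylow subgroup $\mu_e$ of $K$ is abelian, so by Burnside's theorem its fusion is controlled by its normalizer. This normalizer lies in $\Gamma_m(k)$, hence is generated by $Q$ and the centralizer of $\mu_e$. The stable elements theorem (\cite[XII.10]{CE}), which uses only the formal properties of $\res$ and $\tr$, and lemma \ref{complement}(i) now give $\Ab_0([T/K])=\Ab_0([T/Q])$.

\emph{Case 2: $\ell=2$ and $K$ has a normal $2$-complement.} Take $\Phi$ of the second kind. By lemma \ref{complement}(ii), restriction identifies the groups of $[T/K]$ with those of $[T/D]$, and it changes the transfer from $V$ by an odd factor. The same proof applies to $A_1$. So (a) follows from proposition \ref{stacktwo} and lemma \ref{split}.

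The classes of involutions of $K$ are those of $z,s,s'$. Their centralizers have normal $2$-complements, with Sylow subgroups $D,V,V'$. We have already dealt with $s'$. For (b) it remains to show that
\begin{equation}\label{block}
F(\X_m)\oplus\St F([T/V]^\fix)\longrightarrow F([T^z/D])\oplus F([T^s/V])
\end{equation}
is bijective. We identify $F(\X_m)$ with $F([T^z/D])$ by means of $\spe_{\langle z\rangle}$. Put $E=F([T^z/V])$, so that $F([T^s/V])=\sigma E$ and $F([T/V]^\fix)=E\oplus\sigma E\oplus\sigma^2E$. Below, $\res$ and $\tr$ refer to $V\subset D$ acting on $T^z$.

We claim that $\spe_{\langle s\rangle}=\sigma\res$. Let $y_0,y_1\in U_m'$ represent $(x,\langle z\rangle)$ and $(x,\langle s\rangle)$, with $y_0$ given by $x$ itself. The group $V$ embeds into the stabilizer of $y_1$, with $s$ going to $z$. After moving $y_1$ in its orbit, the image is $V$ or $V'$. The type of an element of $D$ fixing a form \eqref{normal} does not depend on the form, since the sign $(-1)^{m'/2}$ can be read off the extreme coefficients. So the image is $V$. Moving $y_1$ by $N_D(V)$ if necessary, we may assume that the embedding is $\sigma^{-1}$.

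By lemma \ref{components}, specialization at $y_0$ and at $y_1$ gives two isomorphisms $F([U_m'/V])\to E$. They coincide. For $A_0$, both are inverse to the pull-back from $BV$. For $\Ab_0$, both preserve the fundamental class, and in each positive codimension $E$ has order at most $2$. This proves the claim.

Since $w'\sigma^i=\sigma^{2-i}w$, the Steinberg summand in \eqref{block} consists of the elements
$$a-\sigma(1+w)a+\sigma^2wa,\qquad a\in E.$$
Under push-forward, the summand $\sigma^2E$ is carried to $\sigma E$ by $w$, and $w\sigma^2wa=\sigma a$. Hence \eqref{block} takes the form
$$(\beta,a)\longmapsto\big(\beta+n_1\tr a,\ \sigma(\res\beta-n_2wa)\big),$$
where $n_1=[C_K(z):D]$ and $n_2=[C_K(s):V]$ are odd. This map is bijective if and only if $n_2w+n_1\psi$ is an automorphism of $E$, where $\psi=\res\tr$. We have $w\psi=\psi w=\psi$ and $\psi^2=[D:V]\psi$, and $[D:V]$ is even. So $(w+\psi)^2\equiv1\bmod2$, and (b) follows from Nakayama's lemma.

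We conclude that $\Ab_0(\D)\oplus\St\Ab_0([T/V])\to\Ab_0([T/D])$ is bijective. In view of lemma \ref{split}, it remains to check that the image of $\Ab_0(\D)$ lies in $\Ab_0([T/D])^\st$.

The points of $U$ fixed by $V$ at which all three involutions have type $m$ come from the $V$-invariant forms. They make up an open subset $B$ of a projective space, which contains $x$ and is stable under $N_G(V)$. The tangent spaces of $\D$ along $B$ form a $V$-equivariant vector bundle, which is Zariski locally trivial with fiber $T$. Let $\D_V=[U/V]$. Pull a class back to $\D_V$ and specialize it to the normal bundle of $B$ in $U$. Over an open subset $B_1\subset B$ where this bundle is equivariantly trivial, the result is pulled back from the fiber, since $B_1$ can be taken open in an affine space. So the specializations at all points of $B$ agree (see lemma \ref{constant} below for the details). Comparing $x$ with its translate by an element of order $3$ of $N_G(V)$ shows that the specialization at $x$ is fixed by $\sigma$.

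\emph{Case 3: $\ell=2$ and $K$ has no normal $2$-complement.} By Frobenius' normal complement theorem (\cite[Ch.~7]{Gor}), $K$ induces a nontrivial automorphism of odd order on some subgroup of $D$. This subgroup is a Klein group whose involutions have the same type, so we may take it to be $V$. Thus $K$ contains an element inducing $\sigma$, and its classes of involutions are those of $z$ and $s'$.

Take $\Phi=\spe_x$. Condition (b) has been proved above. The group $A_0(BK)$ injects into $A_0(BD)^\st$, so $\Phi$ is bijective on $A_0$ by proposition \ref{stacktwo}. The transfer $A_1(BD)\to A_1(BK)$ is onto, and it kills $\tr\St A_1(BV)$ because the transfer from $V$ to $K$ is $\sigma$-invariant. So the same proposition shows that $\Phi$ is surjective on $A_1$. Hence $\Ab_0(\D)\cong\Ab_0([T/K])$.

By Alperin's theorem (\cite[Ch.~7]{Gor}), the fusion of $K$ on $D$ is generated by that of $D$ and by $\sigma$. So the stable elements theorem and lemma \ref{complement}(i) give $\Ab_0([T/K])=\Ab_0([T/D])^\st$.
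\end{proof}

Here is the lemma used at the end of case 2. For $y\in B$ the tangent space $T_y$ of $\D$ is isomorphic to $T$ as a representation of $V$. By lemma \ref{complement}(i), this identifies $\Ab_0([T_y/V])$ canonically with $\Ab_0([T/V])$.

\begin{lem}\label{constant}
The map $\Ab_0(\D)\to\Ab_0([T/V])$, given by specialization at $y$ and restriction to $V$, does not depend on $y\in B$.
\end{lem}
\begin{proof}
Since $V$ has no invariants in ${\rm Lie}\,G$, the normal bundle of $B$ in $U$ contains the trivial bundle with fiber ${\rm Lie}\,G$. Near a given point of $B$, choose three semi-invariant functions on $U$ which vanish on $B$ and whose differentials are independent on ${\rm Lie}\,G$. After shrinking, their zero locus is a smooth $V$-stable subvariety $Y$ such that $B_1=Y^V$ is an open subset of $B$ and $[Y/V]\to\D$ is \'etale and representable. For $y\in B_1$, our map is the pull-back to $\Ab_0([Y/V])$ followed by $\spe_y$.

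Shrinking again, we may assume that $B_1$ is open in an affine space and that the tangent bundle of $Y$ along $B_1$ is $B_1\times T$. Take the product of a class with $B_1$, and specialize it to the normal bundle of the diagonal $B_1\subset B_1\times Y$. We get a class $\gamma$ on $B_1\times T/V$. Gysin maps commute (\cite[Ch.~6]{Ful}); we apply this on the quotient by $V$ of the deformation space, which is flat over $B_1\times\A^1$. It follows that the restriction of $\gamma$ to the fiber over $y$ is the specialization at $y$. But $\gamma$ is pulled back from $T/V$, because $B_1$ is open in an affine space. So our map is locally constant on the irreducible variety $B$.
\end{proof}

\begin{teo}\label{main}
Let $g\ge2$, $0\le i\le2g-2$ and $j=2g-1-i$. Then $\CH_i(H_g)$ is a torsion group, and up to $p$-primary torsion
$$\CH_i(H_g)\cong\Z/N_i\oplus(\Z/2)^{a_j-d_j}.$$
There is no $p$-torsion if $p$ does not divide $g(g+1)(2g+1)$. For odd $j$, there is none as soon as $p$ does not divide $(2g+1)(2g+2)$.
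\end{teo}
\begin{proof}
For $g=2$, Igusa (\cite{Igu}) showed that $H_2=\A^3/\mu_5$, with weights $1,2,3$. The computation of proposition \ref{cyclic} gives $\Z/5$, $\Z/5$, $0$ for $j=1,2,3$, as claimed. If $p=5$, the quotient map is radicial and there is no torsion prime to $p$.

Let $g\ge3$. Suppose first that no stabilizer has order divisible by $\ell$, where we now allow $\ell=p$. This is so if $\ell$ does not divide $2g(2g+1)(2g+2)$, and also if $\ell=p$ does not divide $(2g+1)(2g+2)$. By lemmas \ref{free} and \ref{relations}, in these cases $\CH_*(H_g)\otimes\Lambda$ is a quotient of $\Lambda[c_2]/(gc_2)$. This settles the primes not dividing $2g(2g+1)(2g+2)$ and proves the last two assertions.

For the remaining odd primes $\ell\ne p$, combine theorem \ref{model} with proposition \ref{cyclic}. Note that $\nu_1(m)$ divides $2$ when $m$ is even.

For $\ell=2$, theorem \ref{model}, lemma \ref{split} and propositions \ref{dihedral} and \ref{klein} give
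$$(\CH_i(H_g)\otimes\Lambda)\oplus(\Z/2)^{d_j}\cong\Lambda/N_i\oplus(\Z/2)^{a_j}.$$
We can cancel once we know that $a_j\ge d_j$. For odd $j$ this follows from the isomorphism itself, since $N_i$ is odd. For $j>3c-2$ we have $d_j=0$. For even $j\le3c-2$, the upper bound on $u$ in \eqref{aj} is automatic, and counting gives $a_j\ge\min\{j,3c-1-j\}\ge d_j$.
\end{proof}

\section{Application}

We end with the extension of the equality $\Pic(H_g)=0$ to cycles of any dimension.

\begin{teo}\label{localglobal}
Let $\alpha\in\CH_i(H_g)$, with $i\le2g-2$, be a class of order prime to $p$. If $\alpha$ vanishes on a Zariski neighborhood of each of the points $x_{2g}$, $x_{2g+1}$, $x_{2g+2}$, then $\alpha=0$.
\end{teo}
\begin{proof}
Each primary component of $\alpha$ is a multiple of $\alpha$, so its specializations at the three points vanish. For $g\ge3$ it is zero by theorem \ref{model}. For $g=2$ we may assume $p\ne5$. Then $x_5$ is the vertex of $\A^3/\mu_5$, where specialization is the identity.
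\end{proof}

\begin{cor}
Suppose that $p$ does not divide $g(g+1)(2g+1)$.
\begin{itemize}
\item[(i)] Every cycle on $H_g$ whose support avoids the three special points is rationally equivalent to zero.
\item[(ii)] For every vector bundle $\mathcal E$ on $H_g$ and every $n>0$, the class $c_n(\mathcal E)$ acts as zero on $\CH_*(H_g)$.
\item[(iii)] The group $\CH_1(H_g)$ is $\Z/\ell$ if $2g+1$ is a power of a prime $\ell$, and is zero otherwise.
\end{itemize}
\end{cor}
\begin{proof}
The first two statements follow from theorem \ref{localglobal}, since vector bundles are locally trivial. The third is the case $i=1$ of theorem \ref{main}.
\end{proof}

In codimension one it is enough to assume that $p$ does not divide $(2g+1)(2g+2)$. Theorem \ref{main} then gives $\Cl(H_g)=\Z/(4g+2)$ for $g\ge3$ and $\Z/5$ for $g=2$, and theorem \ref{localglobal} gives $\Pic(H_g)=0$. These are the two results of \cite{GV1} from which we started.

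\end{document}
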